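\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Hilb}{{\rm Hilb}}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\centerline{\bf On the Kostant--Richardson filtration for quantum general linear groups}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\bigskip\bigskip

\noindent{\bf Abstract}\quad We give a short proof of Donkin's theorem on the coordinate algebra of a quantum general linear group as a module for conjugation and for the algebra of class functions. One argument covers every field and every non-zero parameter $q$. Giving the generator $c_{ij}$ the weight $(i-j)^2$ produces a basis of the algebra of quantum matrices over its class functions. The filtration then follows from the exactness of one functor, and its multiplicities from the orthogonality of Schur functions.

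\section{Introduction}

Kostant, \cite{Kostant}, and Richardson, \cite{Richardson}, proved in characteristic $0$ that the coordinate algebras of a semisimple Lie algebra and of a simply connected semisimple group are free over their conjugation invariants, and found the multiplicities of the simple modules. In arbitrary characteristic the direct sum decomposition gives way to a filtration, due to Donkin, \cite{D88}. The main theorem of \cite{D22}, Theorem 7.4, is the analogue for the quantum general linear group $G$ at a root of unity. It says that the algebra $A$ of quantum matrices is filtered by modules $F\otimes J$, where $J$ is the algebra of class functions in $A$ and $F$ is a sum of $\dim\nabla(\lambda)^T$ copies of an induced module $\nabla(\lambda)$, and likewise for $k[G]$. The proof descends to the classical theorem along the quantum Frobenius morphism, transfers flatness between two rings of invariants, and then appeals to the argument of \cite{D88}. The remaining values of $q$ are reached by lifting regular sequences over discrete valuation rings.

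We prove the theorem for all $k$ and all $q\neq 0$ at once, Theorem 5.4. We assume only the monomial basis of $A$, the standard properties of induced modules listed in Section 2, and the usual basis of a polynomial ring over the symmetric polynomials. The classical theorem, the Frobenius morphism, change of base ring and the geometry of conjugacy classes are not used. Nor do we need to know $J$ in advance. Its description, found by Domokos and Lenagan, \cite{DL}, and extended in \cite{AZ} and \cite{D22}, is the case $\lambda=0$ of our argument.

The closest earlier work is that of Aizenbud and Yacobi, \cite{AY}. They show that complex quantum matrices are free over the invariants when $q$ is $1$ or not a root of unity, and observe that the restriction on $q$ enters only through the description of the invariants. Following Bernstein and Lunts, \cite{BL}, they reduce to symmetric polynomials in the diagonal entries. The filtration of \cite{BL} is not multiplicative in the quantum case, so they pass through a chain of $n-1$ associated graded algebras and track the relations and the invariants at each stage. We keep their goal, and essentially their basis, but replace the chain by one strictly convex weight and a dimension count. Such weights are a familiar means of selecting the diagonal terms of minors in commutative algebra. The later steps also have classical sources. The use of truncation functors, and of regular sequences of invariants on modules with a good filtration, comes from \cite{D88} and \cite{D90}. The integral in Lemma 5.2 belongs to the theory of generalised exponents, see \cite{Hesselink} and \cite{Gupta}.

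Section 2 fixes notation. Section 3 gives the basis of $A$. In Section 4 we recall why good filtrations can be chosen functorially, and why $A$ has one. In Section 5 we prove the theorem and deduce the stronger statements that hold when $q$ is not a root of unity.

\section{Quantum general linear groups}

Let $k$ be a field, $0\neq q\in k$ and $n\geq 1$. Following \cite{DD}, let $A$ be the $k$-algebra on generators $c_{ij}$, $1\leq i,j\leq n$, subject to
\begin{align*}
c_{ir}c_{is}&=c_{is}c_{ir} &&\text{(all $i,r,s$)},\\
c_{jr}c_{is}&=q\,c_{is}c_{jr} &&(i<j,\ r\leq s),\\
c_{js}c_{ir}&=c_{ir}c_{js}+(q-1)c_{is}c_{jr} &&(i<j,\ r<s).
\end{align*}
It is a bialgebra, with $\de(c_{ij})=\sum_r c_{ir}\otimes c_{rj}$ and $\ep(c_{ij})=\de_{ij}$. It is graded by word length, $A=\bigoplus_{r\geq0}A_r$, and each $A_r$ is a subcoalgebra. For a graded space $V$ put $\Hilb(V)=\sum_r(\dim V_r)z^r$. By \cite[Theorem 1.1.8]{DD}:

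\medskip
\noindent(1)\quad{\sl The lexicographically ordered monomials in the $c_{ij}$ are a basis of $A$. Hence $\Hilb(A)=(1-z)^{-n^2}$.}
\medskip

The quantum determinant $d\in A_n$ is group-like, and the Ore localisation $k[G]=\bigcup_{m\geq0}Ad^{-m}$ is a Hopf algebra, with antipode $S$. A $G$-module is a right $k[G]$-comodule. Setting the off-diagonal generators to zero gives the torus $T$, with $k[T]=k[t_1^{\pm1},\ldots,t_n^{\pm1}]$, where $t_i$ is the image of $c_{ii}$. A finite dimensional $G$-module $V$ thus has a formal character $\ch V\in{\mathbb Z}[x_1^{\pm1},\ldots,x_n^{\pm1}]$, whose constant term is $\dim V^T$. If $V$ has structure map $v_b\mapsto\sum_a v_a\otimes f_{ab}$ on a basis, we call the $f_{ab}$ its coefficients and $\chi_V=\sum_a f_{aa}$ its trace. The dual $V^*$ has structure map $v_a^*\mapsto\sum_b v_b^*\otimes S(f_{ab})$.

Let $X^+$ be the set of weakly decreasing sequences in ${\mathbb Z}^n$, with the dominance order, and let $\Lambda^+(n,r)\subseteq X^+$ be the set of partitions of $r$ with at most $n$ parts. For $\lambda\in X^+$ we have the induced module $\nabla(\lambda)$ and the Weyl module $\Delta(\lambda)$. We call a finite dimensional $G$-module \emph{good} if it has a filtration whose sections are induced modules $\nabla(\lambda)$. The next four statements hold for all $k$ and $q\neq0$, see \cite[Sections 3 and 4]{D96} and \cite[Appendix]{D98}.

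\medskip
\noindent(2)\quad{\sl The module $\nabla(\lambda)$ has simple socle $L(\lambda)$, its other composition factors are of the form $L(\mu)$ with $\mu<\lambda$, and $\End_G(\nabla(\lambda))=k$. Its formal character is the Schur function $s_\lambda$. Every simple module is some $L(\lambda)$, and the $\ch L(\lambda)$ are linearly independent. Also $\Delta(0)=k$, and $\Delta(\lambda)^*\cong\nabla(-\lambda_n,\ldots,-\lambda_1)$.}

\medskip
\noindent(3)\quad{\sl The space $\Ext^i_G(\Delta(\lambda),\nabla(\mu))$ is $k$ if $i=0$ and $\lambda=\mu$, and is zero otherwise. The space $\Ext^1_G(\nabla(\lambda),\nabla(\mu))$ is zero unless $\lambda>\mu$.}

\medskip
\noindent(4)\quad{\sl The quotient of a good module by a good submodule is good. The tensor product of two good modules is good.}

\medskip
\noindent(5)\quad{\sl The module $(A_r,\de)$ is good, with sections $\nabla(\mu)$, $\mu\in\Lambda^+(n,r)$. For these $\mu$ the coefficients of $\nabla(\mu)$ and $\Delta(\mu)$ lie in $A_r$.}
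\medskip

Statement (5) is part of the quasi-heredity of the $q$-Schur algebra. We put
$$M_\lambda(V)=\Hom_G(\Delta(\lambda),V).$$
By (3), the functor $M_\lambda$ is exact on short exact sequences of good modules, and for $V$ good $\dim M_\lambda(V)$ is the number of sections $\nabla(\lambda)$ in $V$.

The conjugation action of $G$ on $k[G]$ is given, in Sweedler's notation, by
$$\kappa(a)=\sum a_{(2)}\otimes a_{(3)}S(a_{(1)}).$$
Each $A_r$ is a submodule. Unless we say otherwise, $A$ and $k[G]$ carry this action. The class functions are the $f\in k[G]$ with $\sum f_{(1)}\otimes f_{(2)}=\sum f_{(2)}\otimes f_{(1)}$. They form a subalgebra $C$, which contains every trace $\chi_V$. We put $J=C\cap A$. For $1\leq r\leq n$, let $\phi_r$ be the trace of $\nabla(1^r)$, the $r$th exterior power of the natural module.

\begin{lemma}
(i) Each $f\in C$ is $G$-invariant, and right multiplication by $f$ is a $G$-endomorphism of $k[G]$.

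(ii) The elements $\phi_1,\ldots,\phi_n$ commute. We have $\phi_r\in J\cap A_r$ and $\phi_n=d$, and the image of $\phi_r$ in $k[T]$ is the elementary symmetric polynomial $e_r(t_1,\ldots,t_n)$.
\end{lemma}

\begin{proof}
(i) Applying $\de\otimes1$ to the defining condition gives
$$\sum f_{(1)}\otimes f_{(2)}\otimes f_{(3)}=\sum f_{(2)}\otimes f_{(3)}\otimes f_{(1)}.$$
So $\kappa(f)=\sum f_{(3)}\otimes f_{(1)}S(f_{(2)})=f\otimes1$. Hence
$$\kappa(af)=\sum a_{(2)}f_{(2)}\otimes a_{(3)}f_{(3)}S(f_{(1)})S(a_{(1)})=\sum a_{(2)}f\otimes a_{(3)}S(a_{(1)}).$$

(ii) The modules $V\otimes W$ and $W\otimes V$ have the same formal character, hence the same composition factors and the same trace. Thus $\chi_V\chi_W=\chi_W\chi_V$. The other assertions follow from (5), from $s_{(1^r)}=e_r$, and from the fact that $d$ spans a one dimensional submodule of $(A_n,\de)$ of weight $(1^n)$.
\end{proof}

Let $P$ be the subalgebra of $J$ generated by $\phi_1,\ldots,\phi_n$. We shall see that $P=J$. For a subalgebra $R$ of $C$, an $(R,G)$-module is a $G$-module on which $R$ acts by $G$-endomorphisms. In view of Lemma 2.1(i), class functions act on $A$ and $k[G]$ by \emph{right} multiplication. If $F$ is a $G$-module and $N$ an $R$-module, then $F\otimes N$ is an $(R,G)$-module, with $G$ acting on $F$ and $R$ on $N$.

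\section{A basis for quantum matrices}

Recall that the monomials $t_1^{a_1}\cdots t_n^{a_n}$ with $0\leq a_i<i$ are a basis of $k[t_1,\ldots,t_n]$ over $k[e_1,\ldots,e_n]$, see \cite[Chapter IV, Section 6, Theorem 1]{Bourbaki}.

\begin{proposition}
The elements
$$m\cdot c_{11}^{a_1}\cdots c_{nn}^{a_n}\cdot\phi_1^{b_1}\cdots\phi_n^{b_n},$$
where $m$ is an ordered monomial in the $c_{ij}$ with $i\neq j$, where $0\leq a_i<i$, and where $b_i\geq0$, form a $k$-basis of $A$. In particular $P$ is a polynomial algebra on $\phi_1,\ldots,\phi_n$ and $A$ is a free right $P$-module.
\end{proposition}

\begin{proof}
Let $U$ be the span of these elements. Give $c_{ij}$ the \emph{height} $(i-j)^2$, give a word the sum of the heights of its letters, and let $I_p$ be the span of the words of height at least $p$. Then $I_0=A$ and $I_pI_{p'}\subseteq I_{p+p'}$.

The ideal $I_1$ is generated by the off-diagonal generators. By (1), restriction to $T$ identifies $A/I_1$ with $k[t_1,\ldots,t_n]$, and it takes $\phi_r$ to $e_r$. So $A=DP+I_1$, where $D$ is the span of the $c_{11}^{a_1}\cdots c_{nn}^{a_n}$ with $0\leq a_i<i$.

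In the third defining relation the last word is higher than the other two, since
$$(i-s)^2+(j-r)^2-(i-r)^2-(j-s)^2=2(j-i)(s-r)>0.$$
Therefore, modulo $I_{p+1}$, interchanging two adjacent letters in a word of height $p$ only multiplies it by a non-zero scalar. Moving the off-diagonal letters to the left and sorting them, we see that the word lies in $mA+I_{p+1}$, for an ordered off-diagonal monomial $m$ of height $p$. But
$$mA=mDP+mI_1\subseteq U+I_{p+1}.$$
Thus $I_p\subseteq U+I_{p+1}$, and so $A=U+I_p$ for every $p$. These spaces are graded, and $I_p\cap A_r=0$ for $p>r(n-1)^2$. Hence $A=U$.

Counted by degree, our spanning family has generating function
$$\frac1{(1-z)^{n^2-n}}\cdot\prod_{i=1}^n\frac{1-z^i}{1-z}\cdot\prod_{i=1}^n\frac1{1-z^i}=\frac1{(1-z)^{n^2}}.$$
This is $\Hilb(A)$, so the family is a basis.
\end{proof}

\begin{remark}\rm
With the three factors written in the opposite order, the same proof shows that $A$ is a free left $P$-module.
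\end{remark}

\section{Good filtrations}

Both results of this section have well known classical counterparts, cf.\ \cite[II, 4.16 and 4.20]{Jantzen}. We include proofs since we need the naturality in the first.

Fix any enumeration $\lambda(1),\lambda(2),\ldots$ of $X^+$ in which $\lambda(i)<\lambda(j)$ implies $i<j$. For a $G$-module $V$ and $i\geq0$, let $O_i(V)$ be the largest submodule whose composition factors are all among $L(\lambda(1)),\ldots,L(\lambda(i))$. Then $O_i$ is a functor, $O_0(V)=0$ and $V=\bigcup_iO_i(V)$.

\begin{lemma}
Let $\lambda=\lambda(i)$. For good modules $V$ there is an isomorphism
$$O_i(V)/O_{i-1}(V)\cong\nabla(\lambda)\otimes M_\lambda(V),$$
natural in $V$, with $G$ acting on the first factor.
\end{lemma}

\begin{proof}
By (3) we have $\Ext^1_G(\nabla(\lambda(j)),\nabla(\lambda(j')))=0$ for $j\leq j'$. So we may rearrange a good filtration to obtain $0=V_0\subseteq V_1\subseteq\cdots$, with $V_j/V_{j-1}$ a direct sum of copies of $\nabla(\lambda(j))$. By (2), $V_j\subseteq O_j(V)$, and each simple submodule of $V/V_j$ is some $L(\lambda(j'))$ with $j'>j$. Hence $V_j=O_j(V)$.

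Put $N=V_i/V_{i-1}$ and fix a non-zero map $\Delta(\lambda)\to\nabla(\lambda)$. We obtain natural maps
$$M_\lambda(V)\longleftarrow M_\lambda(V_i)\longrightarrow M_\lambda(N)\longleftarrow\Hom_G(\nabla(\lambda),N).$$
The first two are bijective by (3). The third is bijective, and so is evaluation $\nabla(\lambda)\otimes\Hom_G(\nabla(\lambda),N)\to N$, because this is so for $N=\nabla(\lambda)$.
\end{proof}

\begin{proposition}
Under conjugation each $A_r$ is good.
\end{proposition}

\begin{proof}
We apply Lemma 4.1 to $V=(A_r,\de)$, which is good by (5). For each linear form $\gamma$ on $k[G]$, the map $\hat\gamma=(\gamma\otimes1)\de$ is an endomorphism of $V$. So the $O_i(V)$ are stable under the left coaction as well as the right, and hence under $\kappa$.

A non-zero section has the form $\nabla(\mu)\otimes M_\mu(V)$, with $\mu\in\Lambda^+(n,r)$. Let $f_{ab}\in A_r$ be the coefficients of $\Delta(\mu)$ on a basis $(v_b)$. A homomorphism $\theta:\Delta(\mu)\to V$ is determined by $\ep\theta$, so the maps $\theta_a:v_b\mapsto f_{ab}$ form a basis of $M_\mu(V)$. They satisfy $\hat\gamma\theta_a=\sum_b\gamma(f_{ab})\theta_b$. By naturality, the left coaction on the section takes $w\otimes\theta_a$ to $\sum_bf_{ab}\otimes w\otimes\theta_b$. Therefore
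$$\kappa(w\otimes\theta_a)=\sum_b\sum w_{(0)}\otimes\theta_b\otimes w_{(1)}S(f_{ab}),$$
where $w\mapsto\sum w_{(0)}\otimes w_{(1)}$ is the structure map of $\nabla(\mu)$. This is the structure map of $\nabla(\mu)\otimes\Delta(\mu)^*$, which is good by (2) and (4).
\end{proof}

\section{The filtration over the algebra of class functions}

Fix $\lambda\in X^+$ and put $M=M_\lambda(A)=\bigoplus_rM_\lambda(A_r)$. By Lemma 2.1 this is a graded $P$-module.

\begin{lemma}
The $P$-module $M$ has a homogeneous basis.
\end{lemma}

\begin{proof}
Put $Q_0=A$ and $Q_s=A/(A\phi_1+\cdots+A\phi_s)$, for $1\leq s\leq n$. Since $A$ is free over the polynomial algebra $P$, we have exact sequences of $(P,G)$-modules
$$0\to Q_{s-1}\xrightarrow{\ \phi_s\ }Q_{s-1}\to Q_s\to0,$$
in which $\phi_s$ raises degrees by $s$. By Proposition 4.2, (4) and induction on $s$, every homogeneous component of $Q_s$ is good. So the sequences remain exact when we apply $M_\lambda$. It follows that $\overline M=M_\lambda(Q_n)$ is $M/(M\phi_1+\cdots+M\phi_n)$, and that
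$$\Hilb(\overline M)=\Hilb(M)\prod_{s=1}^n(1-z^s).\eqno(6)$$
Lift a homogeneous $k$-basis of $\overline M$ to homogeneous elements of $M$. These generate $M$, by induction on degree. By (6), the free $P$-module on them has the same Hilbert series as $M$, so they form a basis.
\end{proof}

\begin{lemma}
The rank of $M$ over $P$ is $\dim\nabla(\lambda)^T$.
\end{lemma}

\begin{proof}
Write $\int f$ for the mean value of $f$ on the torus $|x_1|=\cdots=|x_n|=1$ in ${\mathbb C}^n$. From the formula $s_\mu\prod_{i<j}(x_i-x_j)=\det(x_i^{\mu_j+n-j})$ we have the orthogonality relations
$$\frac1{n!}\int s_\mu\,\overline{s_\lambda}\,\prod_{i\neq j}(1-x_j/x_i)=\de_{\lambda\mu}.$$
Since $A_r$ is good, $\ch A_r=\sum_\mu\dim M_\mu(A_r)\,s_\mu$. On the other hand, under conjugation each monomial is a weight vector, with a letter $c_{ij}$ contributing $x_j/x_i$. So (1) gives
$$\sum_r(\ch A_r)z^r=\prod_{i,j}(1-zx_j/x_i)^{-1}.$$
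For fixed $0<z<1$ this series converges uniformly on the torus. Integrating term by term and using (6), we get
$$\Hilb(\overline M)=\frac1{n!}\prod_{s=1}^n\frac{1-z^s}{1-z}\cdot\int\overline{s_\lambda}\,\prod_{i\neq j}\frac{1-x_j/x_i}{1-zx_j/x_i}.\eqno(7)$$

Now let $z$ increase to $1$. The left side tends to $\dim\overline M$, finite or not, which is the rank of $M$. The factor before the integral tends to $1$. Each fraction under the integral tends to $1$ almost everywhere, and has modulus at most $2$, because
$$|1-u|\leq|1-zu|+(1-z)\leq2|1-zu|\qquad\text{for }|u|=1.$$
By bounded convergence the right side tends to $\int\overline{s_\lambda}$. This is the constant term of $s_\lambda$, namely $\dim\nabla(\lambda)^T$.
\end{proof}

\begin{proposition}
We have $J=A^G=k[\phi_1,\ldots,\phi_n]$, a polynomial algebra, and $C=J[d^{-1}]$.
\end{proposition}

\begin{proof}
By Lemma 2.1, $P\subseteq J\subseteq A^G=M_0(A)$. By Lemmas 5.1 and 5.2, $M_0(A)$ is free over $P$ on one homogeneous element. It contains $1$, so this element has degree $0$ and $A^G=P$. Finally, $d^{\pm1}\in C$, and for $f\in C$ we have $fd^m\in C\cap A=J$ when $m$ is large.
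\end{proof}

We can now prove \cite[Theorem 7.4]{D22}, with no condition on $q$.

\begin{theorem}
Let $k$ be any field and $0\neq q\in k$. Enumerate $X^+$ as $\lambda(1),\lambda(2),\ldots$ so that $\lambda(i)<\lambda(j)$ implies $i<j$, and let $F(i)$ be the direct sum of $\dim\nabla(\lambda(i))^T$ copies of $\nabla(\lambda(i))$.

(i) There are $(J,G)$-submodules $0=Y(0)\subseteq Y(1)\subseteq\cdots$ of $A$, with union $A$, such that $Y(i)/Y(i-1)\cong F(i)\otimes J$ for all $i\geq1$.

(ii) There are $(C,G)$-submodules $0=Z(0)\subseteq Z(1)\subseteq\cdots$ of $k[G]$, with union $k[G]$, such that $Z(i)/Z(i-1)\cong F(i)\otimes C$ for all $i\geq1$.
\end{theorem}

\begin{proof}
(i) Take $Y(i)=O_i(A)=\bigoplus_rO_i(A_r)$. By Proposition 4.2 we may apply Lemma 4.1 in each degree, and we obtain
$$Y(i)/Y(i-1)\cong\nabla(\lambda(i))\otimes M_{\lambda(i)}(A).$$
Each $\phi_s$ acts by $G$-homomorphisms $A_r\to A_{r+s}$. So $Y(i)$ is stable under $J=P$ and, by naturality, the isomorphism is one of $(J,G)$-modules. By Lemmas 5.1 and 5.2, $M_{\lambda(i)}(A)$ is free over $J$ of rank $\dim\nabla(\lambda(i))^T$.

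(ii) Since $C=J[d^{-1}]$, multiplication $A\otimes_JC\to k[G]$ is an isomorphism of $(C,G)$-modules. Localisation is exact, so we may take $Z(i)=Y(i)\otimes_JC$.
\end{proof}

Proposition 3.1, Remark 3.2 and Proposition 5.3 also give the following, cf.\ \cite[Theorem 7.7 and Proposition 7.8]{D22}.

\begin{corollary}
For all $k$ and $q\neq0$, the algebra $A$ is free as a left and as a right $J$-module. In particular $\phi_1,\ldots,\phi_n$ is an $A$-regular sequence on either side.
\end{corollary}

When $q$ is not a root of unity all $G$-modules are completely reducible, \cite[Section 4]{D96}. In that case we recover the decompositions of \cite[7.9--7.11]{D22}.

\begin{corollary}
Suppose that $q$ is not a root of unity. For each $\lambda\in X^+$ there is a graded $G$-submodule $H(\lambda)$ of $A$, a direct sum of $\dim L(\lambda)^T$ copies of $L(\lambda)$, such that multiplication maps $H(\lambda)\otimes J$ and $H(\lambda)\otimes C$ isomorphically onto the $L(\lambda)$-isotypic components of $A$ and $k[G]$ respectively. With $H=\bigoplus_\lambda H(\lambda)$, multiplication gives isomorphisms $H\otimes J\to A$ and $H\otimes C\to k[G]$.
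\end{corollary}

\begin{proof}
Here $\Delta(\lambda)\cong\nabla(\lambda)=L(\lambda)$, and evaluation identifies the $(J,G)$-module $L(\lambda)\otimes M_\lambda(A)$ with the isotypic component of $A$. Let $H(\lambda)$ be the sum of the images of the maps in a homogeneous $J$-basis of $M_\lambda(A)$. This gives the statements for $A$, and those for $k[G]$ follow on inverting $d$.
\end{proof}

\begin{remark}\rm
The proof of Lemma 5.1 shows that $Q_n$, the quantum analogue of the coordinate algebra of the nullcone, is good in each degree. The graded multiplicity of $\nabla(\lambda)$ in $Q_n$ is given by (7), which involves neither $k$ nor $q$. So the degrees of a homogeneous $J$-basis of $M_\lambda(A)$ are always the same as for $k={\mathbb C}$ and $q=1$, where they are Kostant's generalised exponents.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AY} A. Aizenbud and O. Yacobi, \emph{A quantum analogue of Kostant's theorem for the general linear group}, J. Algebra 343 (2011), 183--194.

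\bibitem{AZ} V. V. Antonov and A. N. Zubkov, \emph{Coinvariants for a coadjoint action of quantum matrices}, Algebra i Logika 48 (2009), 425--442.

\bibitem{BL} J. Bernstein and V. Lunts, \emph{A simple proof of Kostant's theorem that $U(\mathfrak g)$ is free over its center}, Amer. J. Math. 118 (1996), 979--987.

\bibitem{Bourbaki} N. Bourbaki, \emph{Algebra II, Chapters 4--7}, Springer, 1990.

\bibitem{DD} R. Dipper and S. Donkin, \emph{Quantum $GL_n$}, Proc. London Math. Soc. (3) 63 (1991), 165--211.

\bibitem{DL} M. Domokos and T. H. Lenagan, \emph{Conjugation coinvariants of quantum matrices}, Bull. London Math. Soc. 35 (2003), 503--512.

\bibitem{D88} S. Donkin, \emph{On conjugating representations and adjoint representations of semisimple groups}, Invent. Math. 91 (1988), 137--145.

\bibitem{D90} S. Donkin, \emph{The normality of closures of conjugacy classes of matrices}, Invent. Math. 101 (1990), 717--736.

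\bibitem{D96} S. Donkin, \emph{Standard homological properties for quantum $GL_n$}, J. Algebra 181 (1996), 235--266.

\bibitem{D98} S. Donkin, \emph{The $q$-Schur Algebra}, London Math. Soc. Lecture Note Series 253, Cambridge University Press, 1998.

\bibitem{D22} S. Donkin, \emph{On the conjugation action for quantum general linear groups}, arXiv:2209.01897.

\bibitem{Gupta} R. K. Gupta, \emph{Generalized exponents via Hall--Littlewood symmetric functions}, Bull. Amer. Math. Soc. 16 (1987), 287--291.

\bibitem{Hesselink} W. H. Hesselink, \emph{Characters of the nullcone}, Math. Ann. 252 (1980), 179--182.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Amer. Math. Soc., 2003.

\bibitem{Kostant} B. Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. 85 (1963), 327--404.

\bibitem{Richardson} R. W. Richardson, \emph{The conjugating representation of a semisimple group}, Invent. Math. 54 (1979), 229--245.

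\end{thebibliography}

\end{document}
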